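\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Fast Pairs and Limit Laws in Momentum Space of the Tonks-Girardeau Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limit laws for a simultaneous measurement of all $N$ momenta in the ground state of the Tonks-Girardeau gas on a ring. The pair correlation has a ridge along the anti-diagonal, whose large-momentum profile we give for every $N$. At fixed density the fastest atoms have momenta of order $N^{1/3}$. They converge to a Poisson process of back-to-back pairs, with independent total momenta $P$ distributed as $(2k_F-|P|)^3$. Sums $\sum_jf(k_j)$ obey a central limit theorem for every $f$ with more than half a derivative in $L^2$. The sums $\sum_j|k_j|^s$ are asymptotically Gaussian with variance of order $N$ for $0<s<3/2$, Gaussian with variance of order $N\ln N$ at $s=3/2$, and stable of index $3/s$ for $3/2<s<3$. In particular, the kinetic energy fluctuates on the scale $N^{2/3}$ with an explicit $3/2$-stable law.
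\end{abstract}
\maketitle

\section{Introduction}

Time-of-flight experiments measure fluctuations of the momentum distribution as well as its mean. Momentum correlations have been observed in one-dimensional Bose gases \cite{Fang}, and single-atom detection has resolved pairs with opposite momenta in three dimensions \cite{Tenart}. The Tonks-Girardeau (TG) gas of impenetrable bosons \cite{Girardeau} is the simplest strongly interacting model for such measurements. Its positions are distributed like those of free fermions, but its momenta are not.

The mean momentum distribution of the TG gas is well understood, including its zero-momentum peak \cite{Lenard64,CK} and its $k^{-4}$ tail \cite{Tail}. Work on fluctuations has concentrated on individual modes. Lovas \emph{et al.} \cite{Lovas} treated small momenta by bosonization, and Fahs \cite{Fahs} proved the asymptotics of all moments of the zero-momentum occupation. Devillard \emph{et al.} \cite{Dev20,Dev21} used a dilute-dipole approximation and numerics. They concluded that, away from the central peak, different modes are uncorrelated at leading order, opposite modes included. Hao, Liu and Yin \cite{Hao} wrote the pair correlation as the Fourier transform of a Toeplitz determinant and evaluated it for $N=51$. They reported that it vanishes on the anti-diagonal except at small momenta. On the other hand, the theory of contact interactions attributes the $k^{-4}$ tail to close pairs with large relative momentum \cite{Tan,Weiss,Werner}. None of these works determines the law of a sum over many modes, or of the largest momenta, as $N\to\infty$.

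Here we determine these laws, which involve correlation functions of all orders. We first compute the anti-diagonal ridge. This makes the known contact factorization \cite{Tan,Weiss} explicit for the TG gas and corrects the statement in Ref.~\cite{Hao}. Our main results are a Poisson limit for the fast pairs, a central limit theorem, and a transition from Gaussian to stable fluctuations. To our knowledge all three are new. Quantum central limit theorems under mixing assumptions \cite{GVV} and the passage from Poisson extremes to stable sums \cite{LWZ} are classical ideas. Our task is to establish the required estimates in a gapless state of strongly dependent momenta.

Section II collects the formulas for the density matrices. Section III derives the ridge and states the limit theorems, and Sec.~IV is a summary. The limit theorems are proved in the appendices.

\section{Ground state and reduced density matrices}

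We set $\hbar=2m=1$ and take a ring of length $L=N$. The density is then one, $k_F=\pi$, and momenta lie in $(2\pi/N)\mathbb Z$. The ground state is \cite{Girardeau}
\begin{equation}
\Psi=|\Psi_F|,\qquad \Psi_F=(N^NN!)^{-1/2}\prod_{j<l}2\sin\frac{\pi(x_l-x_j)}N .
\end{equation}
Up to a phase, $\Psi_F$ is the Slater determinant with momenta $\lambda_l=\frac{2\pi}N(l-\frac{N+1}2)$, $1\le l\le N$. Its kernel is
\[
S(u)=\frac1N\sum_le^{i\lambda_lu}=\frac{\sin\pi u}{N\sin(\pi u/N)},\qquad \gamma:=-S''(0)=\frac{\pi^2}3(1-N^{-2}).
\]
We write $|u|_N$ for the distance from $u$ to $N\mathbb Z$. Constants $C,c>0$ do not depend on $N$.

For $x=(x_1,\dots,x_n)$ let $V_n(x)=[N!/(N-n)!]^{1/2}\Psi(x,\cdot)$, a vector in the $L^2$ space of the other coordinates. The reduced density matrices are $\rho_n(x;y)=\langle V_n(x),V_n(y)\rangle$. The measured momenta $k_1,\dots,k_N$ are random variables, distributed according to the squared Fourier coefficients of $\Psi$. With a prime denoting a sum over distinct indices,
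\begin{equation}
\Big\langle{\sum_{j_1,\dots,j_n}}^{\!\!\prime}\ \prod_{l=1}^ne^{ia_lk_{j_l}}\Big\rangle=\int_{[0,N]^n}\rho_n(x;x+a)\,dx. \label{mom}
\end{equation}

We use two representations of $\rho_n$. The first is Lenard's series \cite{Lenard66},
\begin{equation}
\rho_n(x;y)=\epsilon(x)\epsilon(y)\sum_{m\ge0}\frac{(-2)^m}{m!}\int_{J^m}\det[S(u_i-v_j)]_{i,j=1}^{n+m}\,dz. \label{lenard}
\end{equation}
Here $u=(x,z)$, $v=(y,z)$ and $\epsilon(x)=\prod_{j<l}\operatorname{sgn}\sin[\pi(x_l-x_j)/N]$. The set $J$ consists of the points of the ring covered by an odd number of the segments from $x_l$ to $y_l$. The series follows by expanding the sign $1-2\cdot1_J(z)$ that each integrated coordinate acquires under the Bose-Fermi mapping.

The second is the Toeplitz form \cite{Lenard64,Fahs},
\[
\rho_n(x;y)=N^{-n}D_{N-n}\prod_{j<l}|e^{2\pi ix_j/N}-e^{2\pi ix_l/N}|\,|e^{2\pi iy_j/N}-e^{2\pi iy_l/N}|.
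\]
Here $D_M$ is the $M\times M$ Toeplitz determinant with symbol $\prod_{i=1}^{2n}|z-e^{2\pi it_i/N}|$, and $t=(x,y)$. For this symbol, Theorem 1.1 of Ref.~\cite{Fahs} states that
\[
\ln D_M=\frac n2\ln M-\frac12\sum_{i<j}\ln\Big(\Big|\sin\frac{\pi(t_i-t_j)}N\Big|+\frac1M\Big)+O(1)
\]
as $M\to\infty$, uniformly in the positions of the singularities. Hence, up to factors bounded above and below,
\begin{equation}
\rho_n(x;y)\asymp\prod_{j<l}|x_j-x_l|_N|y_j-y_l|_N\prod_{i<j\le2n}(1+|t_i-t_j|_N)^{-1/2}. \label{fahs}
\end{equation}

Two short-distance expansions follow from Eq.~(\ref{lenard}). The even function $g(u)=\rho_1(0;u)$ agrees with an entire function for $u\ge0$, and its $m=1$ term is $-2\int_0^u\gamma z(z-u)dz+O(u^4)$. Thus
\begin{equation}
g(u)=1-\frac\gamma2u^2+\frac\gamma3|u|^3+g_4(u), \label{g}
\end{equation}
where $g_4=O(u^4)$ has four derivatives bounded on compact sets, uniformly in $N$.

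Next let $x_1,x_2$ lie within $O(h)$ of a point $\bar x$, and $y_1,y_2$ within $O(h)$ of $\bar x+b$. Then $|J|=O(h)$, and every determinant is divisible by $(x_1-x_2)(y_1-y_2)$. The $m=0$ term gives
\begin{equation}
\rho_2(x;y)=|x_1-x_2||y_1-y_2|\,[\Lambda(b)+O(h)], \label{pair}
\end{equation}
where
\begin{equation}
\Lambda(b)=S'(b)^2-S(b)S''(b)=\frac1{2N^2}\sum_{l,l'}(\lambda_l-\lambda_{l'})^2e^{i(\lambda_l+\lambda_{l'})b}=\frac14\sum_PW_N(P)e^{iPb}. \label{Lambda}
\end{equation}
For $P=2\pi j/N$ there are $M=\max(N-|j|,0)$ pairs with $\lambda_l+\lambda_{l'}=P$, and for them $l-l'=M-1,M-3,\dots,1-M$. Therefore
\begin{equation}
W_N(P)=\frac{8\pi^2}{3N^4}M(M^2-1). \label{W}
\end{equation}
As $N\to\infty$, $\Lambda(b)\to\frac{\pi^2}3\hat w(b)$, where $\hat w(b)=\int w(P)e^{iPb}dP$ and $w$ is the probability density
\begin{equation}
w(P)=\frac1{k_F}\Big(1-\frac{|P|}{2k_F}\Big)^3,\qquad |P|\le2k_F. \label{w}
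\end{equation}

\section{Pair correlation and limit laws in momentum space}

The pair correlation $\rho(p,q)$ is the mean number of ordered pairs of distinct atoms with momenta $p$ and $q$. At the allowed momenta it is the quantity studied in Ref.~\cite{Hao}.

\begin{theorem}
For every $N\ge2$ and $P\in(2\pi/N)\mathbb Z$, $\ \lim_{p\to\infty}p^4\rho(p,P-p)=W_N(P)$.
\end{theorem}

\emph{Proof.} We have $V_2(x_1,x_2)=\zeta(x_1-x_2)F(x_1)F(x_2)$ with $\zeta(u)=(N/\pi)|\sin(\pi u/N)|$. Here $F$ is the modulus of a trigonometric polynomial whose coefficients are bounded functions of the other coordinates. At fixed $N$, $F'$ has uniformly bounded variation, so its Fourier coefficients obey $\hat F(k)=O((1+k^2)^{-1})$ uniformly. Also $N\hat\zeta(k)=-2/(k^2-\pi^2/N^2)$, and
\[
\rho(p,P-p)=\Big\|\sum_kN\hat\zeta(p-k)\hat F(k)\hat F(P-k)\Big\|^2 .
\]
Since $p^2\hat\zeta(p-k)=O(1+k^2)$, dominated convergence gives $p^4\rho\to4\|\widehat{F^2}(P)\|^2$. By Eq.~(\ref{pair}), $\langle F(x)^2,F(x+b)^2\rangle=\Lambda(b)$, so Eq.~(\ref{Lambda}) finishes the proof. $\square$

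The sum $\sum_PW_N(P)=4\gamma$ is exactly the coefficient of the tail $n(p)\sim4\gamma/p^4$ of the mean occupation. Moreover,
\[
\frac{\rho(p,-p)}{n(p)n(-p)}\sim\frac{p^4}{2\gamma N}\qquad(p\to\infty),
\]
so the normalized anti-diagonal correlation grows without bound. The ridge has height $O(1/N)$, which is compatible with the leading-order factorization of Ref.~\cite{Dev20} at fixed momenta. But it is $2N-3$ modes wide, and it governs the fastest atoms.

To state this, put $\nu(du)=\frac{2\pi}3u^{-4}du$. Let $U_1>U_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\nu$. Let $P_1,P_2,\dots$ have density $w$, independently of each other and of the $U_j$.

\begin{theorem}\label{T2}
Order the momenta as $k_{(1)}\ge\dots\ge k_{(N)}$. For every fixed $m$, as $N\to\infty$,
\[
\big(N^{-1/3}k_{(j)},\ k_{(j)}+k_{(N+1-j)}\big)_{j\le m}\Longrightarrow(U_j,P_j)_{j\le m},
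\]
where $\Rightarrow$ denotes convergence in law. In particular, for $u>0$,
\[
\operatorname{Prob}\big(\max_j|k_j|\le uN^{1/3}\big)\to\exp\Big(-\frac{2\pi}{9u^3}\Big).
\]
\end{theorem}

The $j$th fastest right-mover and the $j$th fastest left-mover thus have diverging momenta that cancel up to a remainder of order one.

We turn to sums $X_f=\sum_jf(k_j)$. Call $f$ \emph{admissible} if it is a sum of two real terms
\begin{equation}
f(k)=\int_{\mathbb R}e^{ika}\mu(da)+\int_{(0,1]}(1-\cos ka)\,\tau(da), \label{adm}
\end{equation}
with $\int(1+|a|)^\varepsilon|\mu|(da)<\infty$ for some $\varepsilon>0$ and $\int a^{3/2}|\tau|(da)<\infty$. By the Cauchy-Schwarz inequality, this includes every real continuous function in a Sobolev space $H^t(\mathbb R)$ with $t>1/2$. It also includes
\[
|k|^s=c_s\int_0^\infty(1-\cos ka)\frac{da}{a^{1+s}},\qquad c_s=\frac2\pi\Gamma(1+s)\sin\frac{\pi s}2,
\]
for $0<s<3/2$. This representation itself holds for $0<s<2$.

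\begin{theorem}\label{T3}
For admissible $f$, the limit $\sigma_f^2=\lim N^{-1}\Var X_f$ exists and is finite, and
\[
N^{-1/2}(X_f-\langle X_f\rangle)\Longrightarrow\mathcal N(0,\sigma_f^2).
\]
If $\tau=0$, then $\sigma_f^2=\iint K(a,b)\mu(da)\mu(db)$ with
\begin{equation}
K(a,b)=g^\infty(a+b)+\int_{\mathbb R}\big[\rho_2^\infty(0,x;a,x+b)-g^\infty(a)g^\infty(b)\big]dx, \label{K}
\end{equation}
where the superscript denotes the $N\to\infty$ limit of Eq.~(\ref{lenard}). The variance is strictly positive whenever $f(k)=\int_{(0,\infty)}(1-\cos ka)\tau(da)$ with $\tau\ge0$ and $0<\int\min(a^{3/2},a^\varepsilon)\tau(da)<\infty$ for some $\varepsilon\in(0,1)$.
\end{theorem}

By linearity, any finite family of such sums is jointly Gaussian in the limit. The exponent $3/2$ is sharp, as the next theorem shows. It covers the whole range of $s>0$ in which $M_s=\sum_j|k_j|^s$ has a finite mean.

\begin{theorem}\label{T4}
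As $N\to\infty$,
\begin{align}
N^{-1/2}(M_s-\langle M_s\rangle)&\Longrightarrow\mathcal N(0,\sigma_s^2),\quad\sigma_s>0,&&0<s<3/2,\\
(N\ln N)^{-1/2}(M_s-\langle M_s\rangle)&\Longrightarrow\mathcal N(0,8\pi/9),&&s=3/2,\\
N^{-s/3}(M_s-\langle M_s\rangle)&\Longrightarrow Z_s,&&3/2<s<3 .
\end{align}
Here $Z_s$ is the centered stable variable of index $3/s$ with
\begin{equation}
\ln\langle e^{-tZ_s}\rangle=\frac{2\pi}{3s}\Gamma(-3/s)\,(2t)^{3/s},\qquad t\ge0. \label{Z}
\end{equation}
\end{theorem}

For the kinetic energy $M_2$, whose mean is $N\gamma$, this gives
\begin{equation}
\frac{M_2-\pi^2N/3}{N^{2/3}}\Longrightarrow Z_2,\qquad\langle e^{-tZ_2}\rangle=\exp\Big[\frac49(2\pi t)^{3/2}\Big].
\end{equation}
This is also the energy distribution after the interaction is suddenly switched off. In particular, the survival amplitude under free evolution satisfies
\[
|\langle\Psi,e^{-itN^{-2/3}M_2}\Psi\rangle|\to\exp\big[-\tfrac89(\pi|t|)^{3/2}\big].
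\]
The opposite quench, from free to interacting bosons, was studied in Ref.~\cite{Perfetto}, where an algebraic tail of the work distribution was found.

\section{Conclusion}

The momenta of the TG gas fluctuate in two ways. Bulk observables are Gaussian, with a covariance given by the connected two-body density matrix. The largest momenta, of order $N^{1/3}$, belong to independent back-to-back pairs, which appear in the pair correlation as an anti-diagonal ridge. These pairs dominate the fluctuations of $\sum_j|k_j|^s$ for $s>3/2$, including those of the kinetic energy. The proofs concern the ground state on a ring at infinite repulsion. They do not cover traps, finite coupling or discontinuous $f$.

\appendix
\section{Clustering of the density matrices}

Fix $n$ and $R$, and divide the indices $1,\dots,n$ into clusters. Assume that all points $x_l,y_l$ of cluster $c$ lie in an arc of length at most $R$, and that these arcs are disjoint. Choose a point $\bar x_c$ in each arc. Put $d_{cc'}=1+|\bar x_c-\bar x_{c'}|_N$ and $d=\min_{c\ne c'}d_{cc'}$. Let $\rho^{(c)}$ be the density matrix of cluster $c$ alone. Define the truncated function by a sum over set partitions of the indices,
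\[
\rho_n^T=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{A\in\mathcal P}\rho_{|A|}(x_A;y_A).
\]

\begin{lemma}\label{L1}
With $C=C(n,R)$,
\begin{equation}
|\rho_n|\le C,\qquad\Big|\rho_n-\prod_c\rho^{(c)}\Big|\le\frac Cd. \label{fac}
\end{equation}
For two clusters, $C/d$ can be replaced by $C/d^2$. Moreover, summing over trees $T$ on $\{1,\dots,n\}$,
\begin{equation}
|\rho_n^T|\le C\sum_T\prod_{\{l,l'\}\in T}(1+|x_l-x_{l'}|_N)^{-1}. \label{tree}
\end{equation}
\end{lemma}

\emph{Proof.} In Eq.~(\ref{lenard}) the sign factorizes over clusters, and $J$ is a disjoint union of sets $J_c$. Multiply every matrix entry joining clusters $c\ne c'$ by a complex variable $t_{cc'}=t_{c'c}$. In any fixed horizontal strip,
\begin{equation}
|S(u)|\le C/(1+|\operatorname{Re}u|_N). \label{Sb}
\end{equation}
All entries are therefore bounded on the polydisc $|t_{cc'}|\le2d_{cc'}$. Hadamard's inequality bounds the $m$th term by $C^{n+m}(n+m)^{(n+m)/2}/m!$. So the series is analytic and bounded there, and the coefficient of $\prod_et_e^{m_e}$ is at most $C\prod_e(2d_e)^{-m_e}$.

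At $t=0$ the series equals $\prod_c\rho^{(c)}$, which proves Eq.~(\ref{fac}). For two clusters it is even in $t$, as one sees by changing the signs of the rows and columns of one cluster. This gives $C/d^2$.

Now insert the same variables in every factor of $\rho_n^T$. If they vanish on all edges between two complementary sets of clusters, every factor splits into a product, and $\rho_n^T$ vanishes. Hence only monomials whose edges connect all clusters occur. Each contains a spanning tree $T$, and the monomials containing $T$ sum at $t=1$ to at most $C\prod_{e\in T}d_e^{-1}$ in absolute value. Distances within a cluster are bounded, so Eq.~(\ref{tree}) follows. $\square$

We also need a version for small clusters. For $l\in c$ write
\[
x_l=\bar x_c+h_c\xi_l,\qquad y_l=\bar x_c+b_l+h_c\eta_l ,
\]
with $\xi,\eta$ bounded and $b$ fixed. Here $0<h_c\le1$, and $h_c$ is sufficiently small if some $b_l\ne0$. Apply to $\rho_n$ a finite difference of order $r\in\{1,2\}$ in every $\xi_l$ and every $\eta_l$, with all points staying in their arcs. Call the result $Q$, and define $Q_c$ in the same way from $\rho^{(c)}$.

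\begin{lemma}\label{L2}
The bounds (\ref{fac}), including the two-cluster improvement, hold for $Q$ and $Q_c$ with an extra factor $\prod_ch_c^{v_c}$ on the right. One may take
\begin{enumerate}
\item[(i)] $v_c=\min(2r,3)$ for a single index with $b_l=0$;
\item[(ii)] $v_c=2r$ for a single index with $b_l\neq0$;
\item[(iii)] $v_c=m(m-1)$ for $m\ge2$ indices with equal $b_l$;
\item[(iv)] $v_c=r+1$ for two indices with different $b_l$.
\end{enumerate}
\end{lemma}

\emph{Proof.} For each of the finitely many $(\xi,\eta)$ involved, the order of the points within a cluster is independent of $h_c$. The signs are thus constant and the endpoints of $J_c$ are affine in $h_c$. Integrating along complex segments extends $Q$ to an entire function of the $h_c$. By Eq.~(\ref{Sb}), the proof of Eq.~(\ref{fac}) applies on $|h_c|\le1$. By the Schwarz lemma it remains to show that $Q$ and $Q_c$ vanish to order $v_c$ at $h_c=0$.

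(i) A term with no integration variable in $J_c$ is analytic in $(x_l,y_l)$, so the differences give $h_c^{2r}$. A variable $z\in J_c$ gives a factor $h_c$ from $dz$, and the determinant is divisible by $(z-x_l)(z-y_l)$.

(ii) The order of $x_l$ and $y_l$ is fixed, so the whole series is analytic in both.

(iii) Each determinant is antisymmetric in the $x_l$ and in the $y_l$ of the cluster.

(iv) Say the indices are $1,2$ and $b_1\ne0$. Then $y_1$ stays away from the other three points, so the series is analytic in $y_1$. The difference in $\eta_1$ gives $h_c^r$, and divisibility by $x_1-x_2$ gives one more power. $\square$

\section{Variance estimates}

Put $E(a)=\sum_je^{ik_ja}$ and $Y(a)=\sum_j(1-\cos k_ja)$.

\begin{lemma}\label{L3}
For $0<a\le b\le1$, uniformly in large $N$,
\begin{equation}
N^{-1}\operatorname{Cov}(Y(a),Y(b))=2\gamma\,(a^2b-a^3/3)+O(a^2b^2). \label{cov}
\end{equation}
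\end{lemma}

\emph{Proof.} By Eq.~(\ref{g}), the terms involving the same atom twice contribute
\begin{equation}
1-g(a)-g(b)+\tfrac12[g(b+a)+g(b-a)]=\gamma(a^2b-a^3/3)+O(a^2b^2). \label{one}
\end{equation}
The error is of this size because the left side is a product of second differences with steps $a$ and $b$. With $\nabla_a$ the forward difference, the remaining contribution is
\[
\frac1{4N}\iint\Big[\|\nabla_a^{(1)}\nabla_b^{(2)}V_2(x_1,x_2)\|^2-\|\nabla_aV_1(x_1)\|^2\|\nabla_bV_1(x_2)\|^2\Big]dx_1dx_2 .
\]
Where $[x_1,x_1+a]$ and $[x_2,x_2+b]$ are disjoint, Lemma \ref{L2} with $r=1$ bounds the integrand by $Ca^2b^2/d^2$. This region contributes $O(a^2b^2)$, and so does the product term in the overlap region.

For the overlap region, define $V_2^F$ like $V_2$ but with $\Psi_F$. Its derivatives of each fixed order are bounded in norm, since their squared norms are derivatives of $\det[S(x_i-y_j)]$. Therefore $V_2^F/(x_1-x_2)$ is Lipschitz in norm, and so is its pointwise modulus $\Phi=V_2/|x_1-x_2|$. On a box of side $O(b)$ centered on the diagonal we can thus write
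\[
V_2=|x_1-x_2|\Phi_0+\text{an $O(b)$-Lipschitz function},\qquad\|\Phi_0\|^2=\Lambda(0)=\gamma .
\]
Let $\ell\le a$ be the length of the overlap. Then $\nabla_a^{(1)}\nabla_b^{(2)}V_2=-2\ell\Phi_0+O(ab)$, and a quarter of its squared norm is $\gamma\ell^2+O(a^2b)$. The relative position ranges over a length $a+b$, and $\int\ell^2=a^2b-a^3/3$. Adding Eq.~(\ref{one}) proves the lemma. $\square$

Equation (\ref{one}) with $a=b$ gives $\langle\sum_j(1-\cos k_ja)^2\rangle\le CNa^3$. Averaging over $0<a<1/q$ yields
\begin{equation}
\langle\#\{j:|k_j|>q\}\rangle\le CN/q^3 \label{tail}
\end{equation}
for $q\ge1$. For $0<q<1$ this bound is trivial.

\begin{lemma}\label{L4}
For every $\varepsilon>0$, $\langle|E(a)-\langle E(a)\rangle|^2\rangle\le C_\varepsilon N(1+|a|)^\varepsilon$ for all real $a$ and large $N$.
\end{lemma}

\emph{Proof.} By periodicity and conjugation we may assume $0\le a\le N/2$. The variance divided by $N$ is
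\begin{equation}
1+\int_{-N/2}^{N/2}\big[\rho_2(0,x+a;a,x)-g(a)^2\big]dx. \label{vE}
\end{equation}
Lemma \ref{L1} covers $a\le1$, so let $a>1$. For $|x|\le10a$, Eq.~(\ref{fahs}) gives $\rho_2\le C/(1+|x|)$ and $g(a)^2\le C/a$. This region contributes $O(\ln(2+a))$.

Let $10a<|x|\le N/2$, $I_1=[0,a]$ and $I_2=[x,x+a]$. Insert $t$ between the two clusters as in Lemma \ref{L1}, and call the modified kernel $S_t$. Lenard's series is the Fredholm determinant
\[
H(t)=\det\begin{pmatrix}S_t(x_i,y_j)&S_t(x_i,\cdot)\\-2S_t(\cdot,y_j)&1-2S_t\end{pmatrix}=\det(U+D_t)
\]
on $\mathbb C^2\oplus L^2(I_1)\oplus L^2(I_2)$. Here $U=1\oplus(1-2\mathcal S)\oplus(1-2\mathcal S)$, and $\mathcal S$ has kernel $\sin\pi(z-z')/[\pi(z-z')]$ on an interval of length $a$.

We claim that the trace norm $\|D_t\|_1$ is bounded for $|t|\le|x|/a$. The first two rows and columns have bounded rank, and bounded norm by Eq.~(\ref{Sb}). Apart from the factor $t$, each other block has a kernel $\sin\pi(z-z')\,G(z-z')$. The function $G$ is analytic on the disc of radius $2a$ about the difference of the interval midpoints:
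\begin{itemize}
\item for the diagonal blocks, $-G(u)/2=1/[N\sin(\pi u/N)]-1/(\pi u)=O(1/N)$;
\item for the off-diagonal blocks, $-G(u)/2=1/[N\sin(\pi u/N)]=O(1/|x|)$.
\end{itemize}
In centered coordinates, the kernel $(z-z')^m$ has trace norm at most $a^{m+1}$, by the binomial theorem. Taylor expansion then bounds the trace norm of $G(z-z')$ by $2a\sup|G|$. The sine factor, a combination of two unitary conjugations, does not increase it. The claim follows.

For $0<\eta<1$ put $A=\max(|U|,\eta)$. Since $A^{-1}U$ is a contraction, the singular values satisfy $s_i(A^{-1}U+A^{-1}D_t)\le1+s_i(D_t)/\eta$. Consequently
\[
|H(t)|\le e^{\|D_t\|_1/\eta}\det A .
\]
The Landau-Widom theorem \cite{LW} states that, for $0<v<1$, the number of eigenvalues $e_i$ of $\mathcal S$ above $v$ is $a+\pi^{-2}\ln[(1-v)/v]\ln a+o(\ln a)$. We have
\[
-\ln\det A=2\int_\eta^1\#\{i:|1-2e_i|<u\}\,\frac{du}u ,
\]
so Fatou's lemma gives
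\[
\liminf_{a\to\infty}\frac{-\ln\det A}{\ln a}\ge\frac4{\pi^2}\int_\eta^1\ln\frac{1+u}{1-u}\,\frac{du}u .
\]
The right side tends to $1$ as $\eta\to0$. For suitable $\eta$, therefore, $|H(t)|\le C_\varepsilon a^{\varepsilon-1}$ on $|t|\le|x|/a$.

The function $H$ is even and $H(0)=g(a)^2$. By the Schwarz lemma, $|H(1)-g(a)^2|\le C_\varepsilon a^{\varepsilon+1}/x^2$. Its integral over $|x|>10a$ is $O(a^\varepsilon)$. $\square$

\section{Proof of Theorem \ref{T3}}

\emph{Gaussian limit.} Sorting coinciding atom labels and using Eq.~(\ref{mom}) gives the usual expression for the joint cumulants,
\[
\kappa(E(a_1),\dots,E(a_n))=\sum_{\mathcal P}\int\rho^T_{|\mathcal P|}(x;x+a_{\mathcal P})\,dx,\qquad a_{\mathcal P}=\Big(\sum_{l\in A}a_l\Big)_{A\in\mathcal P}.
\]
Let $|a_l|\le R$, and take as clusters the connected components of the union of the segments. Integrating Eq.~(\ref{tree}) leaf by leaf gives
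\begin{equation}
|\kappa(E(a_1),\dots,E(a_n))|\le C_{n,R}\,N(\ln N)^{n-1}. \label{cum}
\end{equation}
For $n=2$ the bound $C/d^2$ is integrable. Dominated convergence then shows that $\kappa(E(a),E(b))/N\to K(a,b)$, boundedly for $|a|,|b|\le R$.

Let $f_R$ be obtained from Eq.~(\ref{adm}) by restricting $\mu$ to $[-R,R]$ and $\tau$ to $[1/R,1]$. The variance of $X_{f_R}/\sqrt N$ converges and its higher cumulants tend to zero. So it is asymptotically Gaussian after centering. By Minkowski's inequality and Lemmas \ref{L3} and \ref{L4},
\[
\big(N^{-1}\Var X_{f-f_R}\big)^{1/2}\le C\int_{|a|>R}(1+|a|)^\varepsilon|\mu|(da)+C\int_{a<1/R}a^{3/2}|\tau|(da).
\]
The right side is independent of $N$ and tends to zero as $R\to\infty$. This proves the convergence in law, the convergence of the variance, and the formula for $\sigma_f^2$.

\emph{Positivity.} We use the uncertainty relation. Let $\phi$ and $\chi$ be smooth probability densities supported in $[0,\delta]^2$ and $[0,1]\times[2,3]$ respectively. With the Bose field $\psi$, define
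\[
B_0=\iint\phi(x)\chi(y)\,\psi^\dagger(x_1)\psi^\dagger(x_2)\psi(y_2)\psi(y_1)\,dx\,dy,
\]
and let $B$ be the sum of its $N$ integer translates. Distant translates have covariances $O(d^{-2})$ by Lemma \ref{L1}. Nearby ones have bounded covariances, by normal ordering and the boundedness of $\rho_2,\rho_3,\rho_4$. So $(B-\langle B\rangle)\Psi$ and $(B^\dagger-\langle B^\dagger\rangle)\Psi$ have norms at most $C_\delta\sqrt N$. With the commutator understood as a quadratic form, it follows that
\begin{equation}
|\langle[X_f,B]\rangle|\le C_\delta(N\Var X_f)^{1/2}. \label{unc}
\end{equation}

Let $\Delta_a$ be the symmetric second difference. On functions of two variables, $X_f$ acts as $\mathcal L=-\frac12\int\tau(da)(\Delta_a^{(1)}+\Delta_a^{(2)})$. Thus
\[
N^{-1}\langle[X_f,B]\rangle=\iint\phi(x)\big[\chi(y)\,\mathcal L_x\rho_2(x;y)-(\mathcal L\chi)(y)\,\rho_2(x;y)\big]dx\,dy .
\]
On the support of $\phi$ we have $0\le\rho_2\le\|V_2(x)\|\|V_2(y)\|\le C\delta$. Since $\mathcal L\chi\in L^1$, the second term is $O(\delta)$.

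For the first term, the pointwise inequality $\Delta_a|V_2^F|\ge-|\Delta_aV_2^F|$ gives $\Delta_a^{(l)}\rho_2\ge-Ca^2$. Also $\Delta_a^{(l)}\rho_2\ge-2\rho_2\ge-C\delta$. Choose a compact set $I\subset(0,\infty)$ with $\tau(I)>0$. For $a\in I$ and small $\delta$, the lower bound in Eq.~(\ref{fahs}) gives $\Delta_a^{(l)}\rho_2\ge c$, with $c$ independent of $\delta$. Therefore
\[
-N^{-1}\langle[X_f,B]\rangle\ge c\,\tau(I)-C\int\min(a^2,\delta)\,\tau(da)-C\delta .
\]
This is positive for a fixed small $\delta$. Equation (\ref{unc}) now gives $\sigma_f>0$.

\section{Proof of Theorem \ref{T2}}

From now on $h=N^{-1/3}$, and $\nu$ is regarded as a measure on $\mathbb R\setminus\{0\}$. Fix $0<\theta\le1$ and put $\omega(u)=2-2\cos\theta u$. Let $\mathcal V=\prod_l\Delta^{(l)}_{\theta h}V_n$. For fixed $\alpha,b\in\mathbb R^n$ define
\[
G_N(\alpha,b)=\Big\langle{\sum}'\prod_{l=1}^n\omega(hk_{j_l})^2e^{ik_{j_l}(b_l+h\alpha_l)}\Big\rangle=\int\langle\mathcal V(x),\mathcal V(x+b+h\alpha)\rangle\,dx .
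\]
We first show that $G_N$ is uniformly bounded and that
\begin{equation}
G_N(\alpha,b)\to\sum_{\mathcal P}\prod_{\{l\}\in\mathcal P}\Big[1_{b_l=0}\int\omega^2e^{iu\alpha_l}d\nu\Big]\prod_{\{l,l'\}\in\mathcal P}\Big[1_{b_l=b_{l'}}\,\hat w(b_l)\int\omega^4e^{iu(\alpha_l-\alpha_{l'})}d\nu\Big], \label{G}
\end{equation}
where $\mathcal P$ runs over partitions into singletons and pairs.

\emph{Reduction to singletons and pairs.} Form clusters by linking $l$ and $l'$ when $|x_l-x_{l'}|_N\le3h$. A cluster of $m$ indices has integration volume $O(Nh^{m-1})$. By Lemma \ref{L2} with $r=2$, it contributes to $\|\mathcal V(x)\|^2$ a factor $h^3$ if $m=1$, and $h^{m(m-1)}$ otherwise. Since $Nh^3=1$, its total weight is $O(1)$ for $m\le2$ and $O(h^5)$ for $m\ge3$. Hence $|G_N|\le\int\|\mathcal V\|^2\le C$.

Configurations containing a cluster with $m\ge3$, or two clusters within distance $\sqrt N$, contribute $o(1)$ to $\int\|\mathcal V\|^2$. By the Cauchy-Schwarz inequality they contribute $o(1)$ to $G_N$. On the remaining set, Lemma \ref{L2} replaces the integrand by $\prod_cQ_c$ with total error $O(N^{-1/2})$. We may then integrate the clusters independently, at a further cost $o(1)$. By cases (ii) and (iv), a singleton with $b_l\ne0$ or a pair with $b_l\ne b_{l'}$ has weight $O(h)$.

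\emph{The surviving weights.} Away from the origin, the Fourier transforms of $|\xi|^3$ and $|\xi|$ are $12/u^4$ and $-2/u^2$. By Eq.~(\ref{g}), a singleton with $b_l=0$ has weight
\[
N\Delta_{\theta h}^2g(h\alpha_l)\to\frac{\pi^2}9\Delta_\theta^2|\alpha_l|^3=\int\omega^2e^{iu\alpha_l}d\nu .
\]
Put $\varphi=\Delta_\theta^2|\cdot|$. It is supported in $[-2,2]$ and has Fourier transform $-2\omega^2/u^2$. By Eq.~(\ref{pair}) and Parseval's identity, a pair with $b_l=b_{l'}$ has weight
\[
\Lambda(b_l)\int\varphi(\xi)\varphi(\xi+\alpha_l-\alpha_{l'})\,d\xi+O(h)\to\hat w(b_l)\int\omega^4e^{iu(\alpha_l-\alpha_{l'})}d\nu .
\]
This proves Eq.~(\ref{G}).

\emph{The point process.} Any compact subset of $\mathbb R\setminus\{0\}$ avoids the zeros of $\omega$ when $\theta$ is small. Equation (\ref{G}) with $b=0$ thus shows that the factorial moment measures of the points $u_j=hk_j$ converge vaguely on $(\mathbb R\setminus\{0\})^n$. The limits give no mass to the sets $u_l=u_{l'}$.

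Consider on $(0,\infty)\times\mathbb R$ the process
\[
\Xi_N=\sum_{i\ne j,\ k_i>0}\delta_{(hk_i,\ k_i+k_j)} .
\]
Take $n=2m$ and $b_{2i-1}=b_{2i}=\beta_i$ in Eq.~(\ref{G}). If the $\beta_i$ are distinct and nonzero, only the pairing $\{1,2\},\{3,4\},\dots$ survives. Bounded, almost everywhere convergence of Fourier transforms implies vague convergence of the measures. So the contribution of $m$ disjoint pairs of atoms to the $m$th factorial moment measure of $\Xi_N$ tends to $(\nu\otimes w)^{\otimes m}$.

If two different pairs in a compact window share an atom, their other atoms have $|u_l-u_{l'}|=O(h)$. Such terms vanish in the limit, by the result for $b=0$. Therefore $\Xi_N$ converges to the Poisson process with intensity $\nu\otimes w$, which is $\sum_j\delta_{(U_j,P_j)}$.

\emph{Every fast atom is paired.} Fix $0<\eta<R$. Let $A^\pm$ count the atoms with $\pm hk_j>\eta$, and let $A=\Xi_N((\eta,R)\times(-7,7))$; note that $7>2k_F$. With probability tending to one, these $A$ pairs are disjoint and no $hk_j$ lies within $7h$ of $-\eta$. On this event $A\le A^\pm$.

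By vague convergence and Eq.~(\ref{tail}), $\langle A^\pm\rangle\to\nu(\eta,\infty)$. Also $\langle A\rangle\to\nu(\eta,R)$, and $\langle A^2\rangle$ is bounded. Hence
\[
\limsup_N\operatorname{Prob}(A^\pm\ne A)\le\nu(R,\infty).
\]
The $U_j$ are almost surely distinct, so shifts of order $h$ preserve the ordering with probability tending to one. Letting $R\to\infty$ and then $\eta\to0$ proves the theorem.

\section{Proof of Theorem \ref{T4}}

The case $s<3/2$ is contained in Theorem \ref{T3}. For the other cases we use two bounds, uniform in $N$. Lemmas \ref{L3} and \ref{L4} and Eq.~(\ref{tail}) give, for all $\alpha,u>0$,
\begin{equation}
\Var Y(h\alpha)\le C\alpha^3,\qquad\langle\#\{j:|hk_j|>u\}\rangle\le Cu^{-3}. \label{two}
\end{equation}

\emph{The case $3/2<s<3$.} By scaling, $|u|^s=c_s'\int_0^\infty(1-\cos u\alpha)^2\alpha^{-1-s}d\alpha$ for some $c_s'>0$. Write $|u|^s=f_\delta(u)+q_\delta(u)$, where $f_\delta$ is the part with $\alpha>1/\delta$. Since $(1-\cos v)^2=2(1-\cos v)-\frac12(1-\cos2v)$, the first bound in Eq.~(\ref{two}) gives
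\begin{equation}
\Big[\Var\sum_jf_\delta(hk_j)\Big]^{1/2}\le C\int_{1/\delta}^\infty\alpha^{1/2-s}d\alpha\le C\delta^{s-3/2}. \label{fd}
\end{equation}

The function $q_\delta$ is continuous and even, with $0\le q_\delta\le C_\delta\min(u^4,|u|^s)$. By the second bound, atoms with $|hk_j|<\eta$ or $|hk_j|>1/\eta$ contribute at most $C_\delta(\eta+\eta^{3-s})$ to $\langle\sum_jq_\delta(hk_j)\rangle$. Theorem \ref{T2} and the convergence of the first moment measure then give
\[
\sum_jq_\delta(hk_j)\Longrightarrow2\sum_jq_\delta(U_j),
\]
together with convergence of the means.

We have $\int f_\delta^2d\nu=\delta^{2s-3}\int f_1^2d\nu$, and the last integral is finite because $f_1\le C\min(|u|^s,1)$. So as $\delta\to0$ the centered limit converges to the compensated Poisson sum $Z_s$ of the $2U_j^s$. With Eq.~(\ref{fd}), this proves $h^s(M_s-\langle M_s\rangle)\Rightarrow Z_s$. Finally,
\[
\ln\langle e^{-tZ_s}\rangle=\int_0^\infty(e^{-2tu^s}-1+2tu^s)\,\nu(du),
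\]
which evaluates to Eq.~(\ref{Z}).

\emph{The case $s=3/2$.} Here $c_{3/2}^2=9/(8\pi)$. Put $M[a_0,a_1]=c_{3/2}\int_{a_0}^{a_1}Y(a)a^{-5/2}da$, so that $M_{3/2}=M[0,\infty]$. We have $\int_0^b(a^2b-a^3/3)a^{-5/2}da=\frac{16}9b^{3/2}$. Integrating Eq.~(\ref{cov}) therefore gives, uniformly for $0<a_0<a_1\le1$,
\begin{equation}
N^{-1}\Var M[a_0,a_1]=\frac{8\gamma}\pi\ln\frac{a_1}{a_0}+O(1). \label{log}
\end{equation}
Fix $0<\delta<1/3$, and split the integral at $h$, $hN^\delta$ and $1$.

The part $M[1,\infty]$ has variance $O(N)$ by Lemma \ref{L4}. For the part $M[0,h]$, use
\[
\int_0^1(1-\cos u\alpha)\alpha^{-5/2}d\alpha=2(1-\cos u)+O(\min(u^4,|u|^{3/2})).
\]
By Eq.~(\ref{two}), $M[0,h]/\sqrt N$ is then the sum of a variable with bounded variance and one with bounded absolute mean. After centering, both outer parts are thus negligible on the scale $\sqrt{N\ln N}$.

By Eq.~(\ref{log}), the variance of $M[hN^\delta,1]/\sqrt{N\ln N}$ tends to $\frac{8\pi}3(\frac13-\delta)$. The measure $a^{-5/2}da$ has mass $O(N^{1/2-3\delta/2})$ on this interval. By Eq.~(\ref{cum}), the $n$th cumulant of this variable is $O(N^{1-3n\delta/2}(\ln N)^{n-1})$, which tends to zero for every $n>2/(3\delta)$.

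Janson's theorem (Theorem 1 of Ref.~\cite{Janson}) states that a sequence converges in law to a Gaussian if its first two cumulants converge and all cumulants beyond some fixed order tend to zero. So this part is asymptotically Gaussian after centering.

The last part, $M[h,hN^\delta]/\sqrt{N\ln N}$, has limiting variance $8\pi\delta/3$ by Eq.~(\ref{log}). Letting $\delta\to0$ gives the limit $\mathcal N(0,8\pi/9)$.

\end{document}
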